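# Instance-Optimal Subgraph Counting in Dynamic Graph Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space needed to count copies of a fixed graph $H$ in one pass over a graph stream depends on how those copies overlap. We assign each copy a price, the value of a constant-size optimization problem on its overlaps. For every connected $H$ we give a sampling algorithm whose rate is, up to polylogarithmic factors, a quantile of these prices. This improves the known one-pass bounds polynomially, already for five-cycles.

We prove a matching lower bound for every input graph when $H$ is a core, which covers cliques, odd cycles and almost all patterns. It applies to every dynamic streaming algorithm that stays correct when copies are removed or pulled apart and irrelevant edges are added, provided the number of edges exceeds a fixed power of the number of copies. For cliques on at least four vertices it holds even without deletions, which is known to be false for triangles.

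The main tool is a simulation theorem. On a sparse graph hidden among $m$ noise edges, a dynamic streaming algorithm with $c$ bits of memory learns essentially no more than a nonadaptive sampler of rate $O(c/m)$.

## 1 Introduction

Counting copies of a small pattern is one of the basic tasks of graph streaming. It has been studied since [BKS02], and it underlies both motif analysis of networks and size estimation for database joins.

We consider one pass and three forms of access. In an *insertion-only* stream, edges arrive in arbitrary order. In a *dynamic* stream they may also be deleted; the graph is simple at all times, and $m$ bounds the number of edges at the end. A *sampling* algorithm picks a random set of vertex pairs in advance and sees the edges in that set. Sparse recovery turns a sampling algorithm into a linear sketch over $\mathbb F_2$, and hence into a dynamic algorithm.

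Fix a connected graph $H$ on the vertex set $[k]$, with $k\ge2$. A *copy* in $G$ is an injective map $t:[k]\to V(G)$ that sends edges to edges, so each subgraph isomorphic to $H$ is counted $|\mathrm{Aut}(H)|$ times. We want to estimate the number of copies $T=T(G)\ge1$ to within $\epsilon T$, where $\epsilon\le1/2$. Constants may depend on $H$, and logarithms are binary. The notation $O^*$ hides polynomials in $1/\epsilon$ and $\log n$, where $n$ is the number of vertices.

**Streaming algorithms for subgraph counting.** Triangle counting needs $\Omega(m)$ space when all triangles may share an edge [BOV13], so one-pass bounds must refer to overlaps. Pagh and Tsourakakis [PT12] used the largest number $\Delta_E$ of triangles on an edge. Kallaugher and Price [KP17] added the largest number $\Delta_V$ on a vertex, and asked where the search for further parameters should stop. They proved their algorithm optimal on every instance, but only among samplers whose output is determined by the sampled triangles. They also gave an algorithm for general $H$, without a matching lower bound.

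Two further cases have been settled since. Kallaugher, Kapralov and Price [KKP18] found the linear sketching complexity for every $H$ on graphs of bounded degree. They note that their lower bound does not cover algorithms that rely on the graph staying simple. Jayaram and Kallaugher [JK21] found the insertion-only complexity for triangles, and raised again the question of better parameters.

| Paper | Setting | Space | Shown optimal among |
|---|---|---|---|
| [KP17] | triangles | $m\big(T^{-2/3}+\frac{\sqrt{\Delta_V}+\Delta_E}{T}\big)$ | triangle-dependent samplers; linear sketches [KKP18] |
| [JK21] | triangles, no deletions | $m\frac{\sqrt{\Delta_V}+\Delta_E}{T}$ | insertion-only algorithms |
| [KP17] | any $H$ | $m\sum_{\ell\ge2}\big(f_\ell^{2/\ell}+(f_\ell f_1^{\ell-2})^{1/(\ell-1)}\big)$ | no lower bound given |
| [KKP18] | any $H$, bounded degree | $m/T^{1/\tau^*}$ | linear sketches |
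| This work | any $H$ | $m\,\rho_\epsilon(G)$ | dynamic algorithms, as in Theorem 4 |

*Figure 1. One-pass bounds up to $O^*(1)$ factors. Here $f_\ell$ is the fraction of pairs of copies sharing $\ell$ vertices, and $\tau^*$ is the fractional vertex cover number of $H$.*

**Our results.** For $S\subseteq[k]$, let $T_S(t)$ be the number of copies that agree with $t$ on $S$.

**Definition 1.** The *price* of a copy $t$ is
$$\rho(t)=\min\Big\{\max_{uv\in E(H)}q_uq_v\ :\ q\in(0,1]^k,\ \ \prod_{v\in S}q_v\ge\frac{T_S(t)}{T}\text{ for all }S\subseteq[k]\Big\}.$$
We write $\rho_\epsilon(G)$ for the least $p$ such that at most $\epsilon T$ copies have price above $p$.

After taking logarithms this is a linear program. Its value lies in $[1/T,1]$.

**Theorem 2 (Subgraph estimation).** *There is a sampling algorithm that, given $p\le1$ and $\epsilon$, keeps each edge with probability at most $p\,(\log(2/p)/\epsilon)^{O(1)}$. If $p\ge\rho_{\epsilon/100}(G)$, then on input $G$ it outputs $(1\pm\epsilon)T$ with probability at least $9/10$. More generally, it outputs $T(G')\pm\epsilon T(G)$ with this probability on every $G'$ that refines $G$ (Definition 3). In a dynamic stream it uses $O^*(mp+1)$ bits.*

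**Illustrative examples.** For vertex-disjoint copies the price is $\Theta(T^{-1/\tau^*})$, which recovers the bound of [KKP18].

Next take cycles of length $2j+1$ that share one hub and are otherwise disjoint. The hub needs $q=\Omega(1)$, so its two neighbors need $q=O(\rho)$. The other $2j-2$ vertices are matched by $j-1$ edges. Hence $\rho^{j+1}=\Omega(1/T)$, and this is attained. We use $O^*(m/T^{1/(j+1)})$ space, whereas the bound of [KP17] is $m/T^{1/(2j)}$. For five-cycles the exponent improves from $1/4$ to $1/3$.

**Instance lower bounds.** A lower bound for one graph $G$ must say which other inputs the algorithm has to handle. In [KP17] these are the relabeled subgraphs of $G$. We use all graphs whose copies overlap no more than those of $G$.

**Definition 3.** A graph $G'$ *refines* $G$ if there is a map $\psi:V(G')\to V(G)$ such that $t\mapsto\psi\circ t$ sends the copies in $G'$ injectively to copies in $G$. An algorithm *solves* $(G,m)$ with error $\epsilon$ if it outputs $T(G')\pm\epsilon T(G)$ with probability at least $2/3$ on every refinement $G'$ with vertex set $[m^3]$ and at most $m$ edges. In a given model, $\mathrm{InstOpt}(G,m,\epsilon)$ is the least number of bits, or expected samples, used by such an algorithm.

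Refinement allows relabeling and deleting edges. It also allows splitting vertices and adding edges, as long as no new copy appears. It never increases $T$ or any $T_S(t)$. So every algorithm whose additive guarantee depends only on upper bounds on $m$, $T$ and the overlap counts solves instances in this sense.

**Instance-optimal lower bound.** The graph $H$ is a *core* if every homomorphism $H\to H$ is an automorphism. Cliques, odd cycles and almost all graphs are cores [HN04].

**Theorem 4 (Instance optimality).** *Let $H$ be a core with $k\ge3$. There is a constant $C$ such that, for every $G$ and $\epsilon$,*
$$\mathrm{InstOpt}(G,m,\epsilon^k/C)=\Omega\big(\epsilon^2\,m\,\rho_\epsilon(G)\big)$$
*in each of the following settings:*

*(a) dynamic streams, if $m\ge(T/\epsilon)^C$;*

*(b) insertion-only streams, if $m\ge(T/\epsilon)^C$ and $H$ is a clique with $k\ge4$;*

*(c) sampling algorithms and linear sketches over $\mathbb F_2$, if $m\ge CT$.*

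In these settings, our algorithm with any constant error is within a polylogarithmic factor of the best algorithm tailored to $G$ with a smaller constant error. No further parameter describing the overlaps can help.

Two limitations should be noted. First, (a) and (b) need $m$ to exceed a fixed power of $T$, and the streams in (a) have up to $m^2$ updates. Second, Definition 3 asks more of an algorithm than the definition in [KP17]. We do not settle whether their triangle-dependence assumption can be removed when only subgraphs of $G$ are allowed.

**Worst-case bounds.** Let $\Delta_S=\max_tT_S(t)$. For a distribution $\mu$ on $E(H)$, let $S_\mu(x)$ be the set of vertices whose incident edges have total mass at least $x$.

**Corollary 5.** *For every $H$ and $G$,*
$$\rho_\epsilon(G)=O(\epsilon^{-2})\cdot\max_\mu\ \exp\int_0^1\ln\frac{\Delta_{S_\mu(x)}}{T}\,dx .$$
*Now let $k\ge4$ and $1\ge f_1\ge\dots\ge f_k=1/T$. Consider graphs with at most $m$ edges and at most $T$ cliques of size $k$, in which any $\ell$ vertices lie in at most $f_\ell T$ of these cliques. If $m\ge(2T)^C$ and $\epsilon$ is a small enough constant, the space needed to count the cliques to within $\epsilon T$ is, up to polylogarithmic factors,*
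$$m\cdot\max_{2\le\ell\le k}\Big\{f_\ell^{2/\ell},\ (f_\ell f_1^{\ell-2})^{1/(\ell-1)}\Big\},$$
*with or without deletions.*

So the expression in the general bound of [KP17] is tight for cliques. Triangles are the only cliques for which forbidding deletions improves it.

**Beyond cores.** For patterns such as the four-cycle we do not prove Theorem 4. We do show that no sampler of much lower rate can see the expensive copies.

**Proposition 6.** *For every $H$ and $G$ there is a set of at least $\epsilon T/2$ copies with the following property. A sampler that keeps an expected $p$ fraction of all pairs, run on a random relabeling of $G$, keeps any of these copies with probability $O(p/(\epsilon^2\rho_\epsilon(G)))$.*

**Other related work.** Algebraic sketches count any pattern in one pass and are effective when copies are abundant [KMSS12]. With several passes the bounds have a different form [FP22]. For four-cycles, pairs of vertex-sampling rates were used at many scales in [MV20] and [LNP26a]. The latter, a three-pass algorithm, meets the double-counting problem of Section 2.1 and handles it with oracles designed for that pattern. A one-pass algorithm for evenly spread four-cycles appears in [LNP26b].

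Turnstile algorithms can often be converted to linear sketches [LNW14, JLY26]. No such conversion exists in general when all intermediate multiplicities are $0$ or $1$ [KP20], and we do not use one.

**Running time.** Deciding whether to keep an edge takes $O^*(1)$ time. Up to $O^*(1)$ factors, the estimate is computed in time polynomial in the size of the sample.

## 2 Overview of Techniques

### 2.1 Subgraph Counting Algorithm

Suppose we sample candidates for the pattern vertex $v$ at rate $q_v=2^{-a_v}$, as [KKP18] do for one fixed vector $a$. The constraints in Definition 1 say that $t$ then contributes little variance, and the objective is the rate at which edges are stored.

Different copies need different vectors $a$, but one sample serves them all. We give each vertex a geometrically distributed level, and keep an edge when the levels of its endpoints sum to at least about $\log(1/p)$.

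The difficulty is to count each copy at exactly one suitable $a$, using only what is visible when it is sampled there. As in [KP17], we use an independent pilot sample. We force the vertices of $t$ into the pilot and compute the usual rescaled count. Its logarithm is close to the convex function
$$\Phi_t(a)=\max_{S\subseteq[k]}\Big(\log T_S(t)+\sum_{v\in S}a_v\Big).$$
A fixed linear perturbation gives every function of this form a sharp minimum. The noisy function then has just one point that is best within a small radius. Oversampling by a polylogarithmic factor lets us recognize that point.

### 2.2 Lower Bounds for Samplers

For most copies, the dual of the price has a nearly optimal solution supported on a chain of subsets of $[k]$. This comes from the greedy algorithm for polymatroids [Edm70]. We apply Finner's inequality [Fin92] once for each set in the chain, and conclude that a sparse sampler misses all the expensive copies. This extends the Hölder-type argument of [KKP18] to overlapping copies.

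We then split the vertices of $G$ along the chain, obtaining a tree-like refinement $\Gamma$. We delete a random set of its edges so that either all copies lose an even number of edges or all lose an odd number. Such parity instances were used for disjoint copies in [KP17, KKP18]. The tree structure makes the two cases identical on every edge set that contains no whole copy.

### 2.3 From Streaming Algorithms to Samplers

Let $\Gamma$ be a graph, and let $W$ be a random graph on at least as many vertices. Let $\Sigma$ be the set of edges of $\Gamma$ that a uniformly random injection $V(\Gamma)\to V(W)$ sends to edges of $W$.

**Definition 7.** A channel $B$ whose inputs are sets $y\subseteq E(\Gamma)$ is *$\delta$-dominated* by $W$ if there is a channel $B'$ with two properties. For every $y$, the laws of $B(y)$ and $B'(y)$ are within total variation distance $\delta$. For all jointly distributed $(b,y,Z)$,
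$$I(b;B'(y),Z)\le I(b;\,y\cap\Sigma,\,Z\mid\Sigma).$$
Here $\Sigma$ and the channel's randomness are independent of $(b,y,Z)$.

**Theorem 8 (Simulation).** *For all integers $d,g\ge1$ there is a constant $C$ such that the following holds. Let $\Gamma$ be a $d$-degenerate graph on at most $s$ vertices, let $\delta\le1/2$, and let $m\ge(s/\delta)^C$. Let $\mathcal A$ be a dynamic streaming algorithm with $c$ bits of memory. Then there are random streams $\sigma(y)$, for $y\subseteq E(\Gamma)$, each with at most $m$ vertices and $m^2$ updates, such that:*

1. *The final graph of $\sigma(y)$ is a relabeling of $y$ together with at most $m/2$ noise edges. With probability at least $1-\delta$, the noise contains no cycle of length at most $g$ and no path of length at most $g$ between two vertices of $\Gamma$.*
2. *The output of $\mathcal A$ on $\sigma(y)$ is $\delta$-dominated by a random graph of expected density $O(c/m+\delta)$.*

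In the proof, Alice inserts a dense random graph and Bob deletes edges that have been revealed to him, as in [DK20]. He leaves the planted edges and a sparse random set of others. The key step shows that this sparse noise makes the planted bits nearly independent given his view. An entropy pinning argument in the style of [Mon08, RT12] then replaces his view by independent noisy observations of those bits. Finally, a comparison due to Polyanskiy and Wu [PW17] replaces noisy observations by samples.

## Appendix A. Algorithm

In Appendices A and B the input $G'$ refines $G$. Copies, $T_S(t)$ and $\Phi_t$ refer to $G'$, while $T=T(G)\ge T(G')$.

### A.1 Definitions

Put $\tau=\lfloor\log(1/p)\rfloor$ and
$$K=\{a\in[0,\tau]^k:\ a_u+a_v\ge\tau\text{ for all }uv\in E(H)\}.$$
The integer points of $K$ are called *scales*, and $\Lambda$ is the set of them. Rounding up a point of $K$ gives a scale. We write $a(S)=\sum_{v\in S}a_v$ and measure distances in $\ell_\infty$.

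The first lemma is a uniform version of a standard fact about perturbed linear programs [MM79].

**Lemma 9.** *There are $\kappa>0$ and $\xi\in\mathbb R^k$ with $\|\xi\|_1\le1$, depending only on $H$, such that the following holds. Every function $\Phi(a)=\max_S(a(S)+c_S)$ has a minimizer $a^*$ on $K$ at which $\Psi=\Phi+\langle\xi,\cdot\rangle$ satisfies*
$$\Psi(a)\ge\Psi(a^*)+\kappa\|a-a^*\|_\infty\qquad\text{for all }a\in K.$$

*Proof.* The subdifferential of $\Phi$ restricted to $K$ is the convex hull of the active vectors $\mathbf 1_S$ plus the cone of active outward normals of $K$. It belongs to a finite list of polyhedra that depends only on $H$. Choose $-\xi$ outside all their boundaries, and so small that it lies in none of those that miss $0$.

Let $a^*$ minimize $\Psi$ on $K$. The subdifferential at $a^*$ contains $-\xi$. It therefore contains $0$, so $a^*$ minimizes $\Phi$. It also contains a ball around $-\xi$, whose radius $\kappa$ can be chosen uniformly over the list. The subgradient inequality gives the claim. ∎

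Set
$$L=\lceil1200\cdot2^k|\Lambda|^2/\epsilon\rceil,\qquad\eta=(2k+2)\log L,\qquad R_0=\frac{2\eta+k+1}{\kappa},$$
$$R=2R_0+2,\qquad r=\lceil400\cdot2^{k+kR}/\epsilon^2\rceil.$$
Both $2^R$ and $r$ are $((\tau+1)/\epsilon)^{O(1)}$.

A *level function* is a pairwise independent random map $g:V(G')\to\{0,\dots,\tau\}$ with $\Pr[g(x)\ge j]=2^{-j}$. We draw independent level functions $g_v$ (the pilot) and $h^i_v$ (the main sample), for $v\in[k]$ and $i\in[r]$.

### A.2 Choosing a Scale

Let $N_t(a)\ge1$ count the copies $t'$ such that, for each $v$, either $t'(v)=t(v)$ or $g_v(t'(v))\ge a_v$. Put
$$\widehat\Phi_t(a)=a([k])+\log N_t(a),\qquad\widehat\Psi_t(a)=\widehat\Phi_t(a)+\langle\xi,a\rangle.$$
A scale $a$ *wins* for $t$ if it minimizes $\widehat\Psi_t$ among the scales within distance $R$ of $a$. Ties are broken lexicographically.

### A.3 Final Output

We output the average over $i\in[r]$ of
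$$\overline T_i=\sum_t\ \sum_{a\text{ wins for }t}2^{a([k])}\,\mathbf 1\big[h^i_v(t(v))\ge a_v\text{ for all }v\big].$$

### A.4 Single-Pass Implementation

Let $\ell(x)$ be the largest level given to $x$ by any of the $k(r+1)$ functions. We keep the edge $xy$ if $\ell(x)+\ell(y)\ge\tau-2R$.

**Lemma 10.** *The kept edges determine the output. Each edge is kept with probability at most $p((\tau+1)/\epsilon)^{O(1)}$.*

*Proof.* Suppose the indicator for $(t,a,i)$ is $1$, and let $a'$ be within distance $R$ of $a$. Every $t'$ counted by $N_t(a')$, including $t$ itself, has $\ell(t'(v))\ge a_v-R$ for all $v$. All its edges are therefore kept. So we see $t$ and can decide whether $a$ wins.

For two of the level functions $g,g'$ and for $x\ne y$, summing over the value of $g(x)$ gives
$$\Pr[g(x)+g'(y)\ge\tau-2R]\le(\tau+1)2^{2R-\tau}.$$
A union bound over $g,g'$ finishes the proof. ∎

## Appendix B. Analysis

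### B.1 The Pilot

Call $t$ *accurate* if $|\widehat\Phi_t(a)-\Phi_t(a)|\le\eta$ for every scale $a$.

**Lemma 11.** *The expected number of inaccurate copies is at most $6\cdot2^k|\Lambda|T/L$.*

*Proof.* Fix a scale $a$. Classifying $t'$ by the set on which it agrees with $t$ gives
$$\mathbb E\,2^{\widehat\Phi_t(a)}\le\sum_S2^{a(S)}T_S(t)\le2^k2^{\Phi_t(a)}.$$
So $\widehat\Phi_t(a)>\Phi_t(a)+\eta$ with probability at most $2^k/L$.

For the other direction, let $S(t)$ maximize $L^{2|S|}2^{a(S)}T_S(t)$. Group the copies by the pair $(S,x)=(S(t),t|_{S(t)})$. Let $T_x$ be the number of all copies extending $x$. The groups with fewer than $T_x/L$ members contain at most $2^kT/L$ copies in total.

Let $\mathcal B$ be any other group. Let $Z$ count its members $t'$ with $g_v(t'(v))\ge a_v$ for all $v\notin S$. Then $\mathbb EZ=|\mathcal B|2^{-a([k]\setminus S)}$. By pairwise independence and the choice of $S$,
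$$\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}\le\frac1{|\mathcal B|^2}\sum_{t'\in\mathcal B}\sum_{S'\supsetneq S}2^{a(S'\setminus S)}T_{S'}(t')\le\frac{2^kT_x}{L^2|\mathcal B|}\le\frac{2^k}L.$$
Hence $Z\ge\mathbb EZ/2$ except with probability $4\cdot2^k/L$. Every $t\in\mathcal B$ has $N_t(a)\ge Z$, so in that case
$$2^{\widehat\Phi_t(a)}\ge\frac{2^{a(S)}T_x}{2L}\ge\frac{2^{\Phi_t(a)}}{2L^{2k+1}}\ge2^{\Phi_t(a)-\eta}.$$
Add the three contributions and sum over $a$. ∎

**Lemma 12.** *For an accurate copy $t$, exactly one scale $\hat a(t)$ wins, and $\Phi_t(\hat a(t))\le\min_K\Phi_t+kR$.*

*Proof.* Take $\Psi$ and $a^*$ from Lemma 9 applied to $\Phi_t$. Rounding up increases $\Psi$ by at most $k+1$.

The global minimizer $\hat a$ of $\widehat\Psi_t$ wins. Comparing it with $\lceil a^*\rceil$ gives $\Psi(\hat a)\le\Psi(a^*)+2\eta+k+1$. Thus $\|\hat a-a^*\|_\infty\le R_0$, and the bound on $\Phi_t(\hat a)$ follows.

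Suppose a scale $a$ is farther than $R_0+1$ from $a^*$. Move it a distance $R_0+1$ toward $a^*$. By convexity and Lemma 9, $\Psi$ drops by at least $\kappa(R_0+1)>2\eta+k+1$. Rounding up gives a scale within distance $R$ of $a$ that has smaller $\widehat\Psi_t$, so $a$ does not win. Every remaining scale is within distance $R$ of $\hat a$, so it wins only if it equals $\hat a$. ∎

### B.2 The Estimate

*Proof of Theorem 2.* Suppose $\psi\circ t$ has price at most $p$ in $G$, witnessed by $q$. The point $a_v=\min\{\tau,\log(1/q_v)\}$ lies in $K$. Refinement does not increase overlaps, so $\Phi_t(a)\le\log T$. Hence $\min_K\Phi_t\le\log T$ for all but $\epsilon T/100$ copies. Call $t$ *good* if this inequality holds and $t$ is accurate.

Condition on the pilot. Each winning pair $(t,a)$ contributes $1$ in expectation to $\overline T_i$. The good copies therefore contribute their number in expectation, with variance at most
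$$\sum_{t\text{ good}}\ \sum_{S\ne\emptyset}2^{\hat a(t)(S)}T_S(t)\le2^{k+kR}T^2.$$
After averaging over $i$, their error exceeds $\epsilon T/4$ with probability at most $0.04$.

Let $Y$ be the number of other copies plus their contribution to the output. By Lemmas 11 and 12, the unconditional expectation satisfies
$$\mathbb EY\le\frac{2\epsilon T}{100}+(|\Lambda|+1)\frac{6\cdot2^k|\Lambda|T}{L}\le0.03\,\epsilon T.$$
So $Y>3\epsilon T/4$ with probability at most $0.04$.

In a dynamic stream we store a BCH syndrome of the kept edges. We make it long enough to recover $50$ times the bound on their expected number given by Lemma 10. This takes $O^*(mp+1)$ bits and fails with probability at most $0.02$. ∎

## Appendix C. Sampling Expensive Copies

### C.1 Dual Prices

Let $P$ be any distribution on the copies in $G$. Let $P_S(t)$ be the probability that a copy drawn from $P$ agrees with $t$ on $S$.

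A distribution $\mu$ on $E(H)$ has *degrees* $d_v=\sum_{e\ni v}\mu_e\le1$. Let $\lambda_1>\dots>\lambda_r$ be the distinct positive degrees and let $S_i=\{v:d_v\ge\lambda_i\}$. Put $S_0=\emptyset$ and $\lambda_{r+1}=0$. For $t$ in the support of $P$, define
$$w_\mu(t)=\prod_{i=1}^r\left(\frac{P_{S_i}(t)}{P_{S_{i-1}}(t)}\right)^{\lambda_i}=\prod_{i=1}^rP_{S_i}(t)^{\lambda_i-\lambda_{i+1}}.\tag{1}$$

For each ordering of $[k]$, the degree vectors that are nonincreasing in that ordering form a polytope. Let $\mathcal M$ contain one distribution $\mu$ for each vertex of each of these polytopes. This finite set depends only on $H$.

**Lemma 13.** *Let $L\ge1$. With probability at least $1-k!\,2^k/L$ over $t\sim P$, some $\mu\in\mathcal M$ has $w_\mu(t)\ge\rho(t)/L^2$.*

*Proof.* For an ordering $\pi$ of $[k]$, let $q^\pi_v(t)$ be the conditional probability under $P$ of the value $t(v)$, given the values of $t$ at earlier vertices. For each $S$,
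$$\mathbb E_{t\sim P}\ \frac{T_S(t)/T}{\prod_{v\in S}q_v^\pi(t)}=\sum_{t\in\operatorname{supp}P}\frac{T_S(t)}T\prod_{v\notin S}q^\pi_v(t)\le1.$$
To see the inequality, fix $t|_S$, sum out the other coordinates from last to first, and then sum over $t|_S$. By Markov's inequality, with the stated probability we have $\prod_{v\in S}q_v^\pi\ge T_S(t)/(LT)$ for all $\pi$ and $S$. Fix such a $t$.

Every weighted geometric mean $q$ of the vectors $q^\pi$ satisfies the same inequalities. We claim that $q'_v=\min\{1,Lq_v\}$ is feasible in Definition 1. Indeed, if $S'=\{v\in S:q'_v<1\}$ is nonempty, then
$$\prod_{v\in S}q'_v\ge L\prod_{v\in S'}q_v\ge\frac{T_{S'}(t)}T\ge\frac{T_S(t)}T.$$
So every such $q$ has an edge with $q_uq_v\ge\rho(t)/L^2$.

By the minimax theorem, there is a distribution $\mu$ on edges whose degrees satisfy
$$\sum_vd_v\log q^\pi_v\ge\log(\rho(t)/L^2)\qquad\text{for every }\pi.$$
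Choose $\pi$ to make these degrees nonincreasing. On the polytope of $\pi$, the left side is linear in $d$ and equals $\log w_\mu(t)$. Its maximum is attained at a vertex. ∎

### C.2 Hitting Probabilities

We use Finner's inequality [Fin92]. Let the variables $x_v$ be independent, and let $F_e\ge0$ depend only on $(x_v)_{v\in e}$. If $\theta_e\ge0$ and $\sum_{e\ni v}\theta_e\le1$ for every $v$, then
$$\mathbb E\prod_eF_e^{\theta_e}\le\prod_e(\mathbb EF_e)^{\theta_e}.$$

**Lemma 14.** *Let $\mathcal R$ be a set of copies with $w_\mu(t)\ge w$. Suppose each $t\in\mathcal R$ has an associated copy $\tilde t$ in a graph $\Gamma$, and that $\tilde t,\tilde t'$ agree on $S_i$ whenever $t,t'$ do. Let $W$ have expected density $p$, and define $\Sigma$ as in Section 2.3. Then*
$$\Pr\big[\text{some }t\in\mathcal R\text{ has }\tilde t(e)\in\Sigma\text{ for all }e\in\operatorname{supp}\mu\big]=O(p/w).$$

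*Proof.* By averaging, we may assume $W$ is fixed. Let it have $N$ vertices, and let $\phi$ be the random injection.

An *$i$-prefix* is the restriction to $S_i$ of some $t\in\mathcal R$. It has well-defined labels $x_v=\phi(\tilde t(v))$ for $v\in S_i$. Let $w_i$ be the product of the first $i$ factors in the first expression in (1). Let $W_e^i$ be the average of the adjacency indicator of $W$ at the labels of $e$, where endpoints outside $S_i$ receive independent uniform labels. Put $\Pi_i=\prod_{e\in\operatorname{supp}\mu}(W^i_e)^{\mu_e}$.

Given the labels on $S_{i-1}$, the labels on $S_i\setminus S_{i-1}$ have density at most some $C_i\ge1$ with respect to independent uniform labels. We can take $\prod_iC_i\le\prod_{j<k}N/(N-j)\le k^k/k!$.

Set $\lambda_0=1$. We show by downward induction that, given the labels of an $i$-prefix, the event occurs for some extension of it with probability at most
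$$\Big(\prod_{j>i}C_j\Big)\,(\Pi_iw_i/w)^{1/\lambda_i}.$$
For $i=r$ this holds because $\Pi_r$ is the indicator of the event and $w_r\ge w$.

For an $(i-1)$-prefix, take a union bound over the $i$-prefixes extending it. For each of them,
$$w_i^{1/\lambda_i}=w_{i-1}^{1/\lambda_i}\,P_{S_i}(t)/P_{S_{i-1}}(t),$$
and these ratios sum to at most $1$. The exponents $\mu_e/\lambda_i$ sum to $1$ at each vertex of $S_i\setminus S_{i-1}$. So Finner's inequality bounds the average of $\Pi_i^{1/\lambda_i}$ over independent new labels by $\Pi_{i-1}^{1/\lambda_i}$. The probability is thus at most
$$\Big(\prod_{j\ge i}C_j\Big)(\Pi_{i-1}w_{i-1}/w)^{1/\lambda_i}.$$
It is also at most $1$, so we may lower the exponent to $1/\lambda_{i-1}$.

The case $i=0$ is the lemma, since $w_0=1$ and $\Pi_0\le p$. ∎

*Proof of Proposition 6.* More than $\epsilon T$ copies have price at least $\rho_\epsilon(G)$. Apply Lemma 13 with $P$ uniform and $L=2k!\,2^k/\epsilon$. At least $\epsilon T/2$ of these copies have $w_\mu\ge\rho_\epsilon(G)/L^2$ for some $\mu\in\mathcal M$. Now apply Lemma 14 with $\Gamma=G$, once for each $\mu$. ∎

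## Appendix D. Simulating Streaming Algorithms

We write $\mathbb H$ for entropy and $h_2$ for binary entropy.

### D.1 Two Preliminary Lemmas

Part (i) of the first lemma is from [PW17]. We include a proof for completeness.

**Lemma 15.** *Let a channel from a bit $X$ to an output $O$ have output laws $K_0,K_1$. Put $\omega=\min\{1,\sum_o(\sqrt{K_0(o)}-\sqrt{K_1(o)})^2\}$.*

*(i) For every Markov chain $b\to X\to O$, we have $I(b;O)\le\omega I(b;X)$.*

*(ii) For every law of $X$, we have $\omega\le3(1-\mathbb H(X\mid O))$.*

*Proof.* Let $q=\Pr[X=1]$. For (i) we may assume $\omega<1$. By Cauchy–Schwarz, $q(1-q)(\sqrt{K_0}+\sqrt{K_1})^2\le qK_1+(1-q)K_0$. Therefore
$$\sum_o\frac{(K_1-K_0)^2}{qK_1+(1-q)K_0}\le\frac{\omega}{q(1-q)}.$$
This says that $\omega\mathbb H(X)-\mathbb H(O)$ is concave in $q$. Jensen's inequality gives (i).

For (ii), let $\beta=\Pr[X=1\mid O]$. Then
$$\frac\omega2\le1-2\sqrt{q(1-q)}\sum_o\sqrt{K_0K_1}=\mathbb E\big(\sqrt\beta-\sqrt{1-\beta}\big)^2\le\mathbb E(2\beta-1)^2.$$
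By Pinsker's inequality, the right side is at most $2\ln2\cdot(1-\mathbb H(X\mid O))$. ∎

Let $\Gamma,s,d,\delta$ be as in Theorem 8, and put $N_1=s\lceil2^d(s/\delta)^2\rceil$. To *plant* $y\subseteq E(\Gamma)$ in a uniformly random graph whose vertices include $[N_1]$, choose a uniform injection $\phi:V(\Gamma)\to[N_1]$. Then overwrite the bit at $\phi(e)$ by $\mathbf 1[e\in y]$ for each $e\in E(\Gamma)$.

**Lemma 16.** *For every $y$, the planted graph, without $\phi$, is within total variation distance $\delta/2$ of uniform.*

*Proof.* Generate $\phi$ by giving the vertices of $\Gamma$ disjoint random blocks of size $N_1/s$ and choosing a uniform element of each block. Condition on the blocks. Order the vertices so that each has at most $d$ earlier neighbors, and plant the edges to earlier neighbors one vertex at a time.

Consider the step for $v$, and condition on $\phi$ at earlier vertices. The bits between the block of $v$ and the images of its earlier neighbors form $N_1/s$ independent uniform strings of length at most $d$. The step overwrites a random one of them. The likelihood ratio has variance at most $2^ds/N_1$, so the law moves by at most $\frac12\sqrt{2^ds/N_1}\le\delta/(2s)$. ∎

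### D.2 Views with Little Correlation

Let $U$ be the set of pairs in $[N]$, and let $X_U$ be uniform in $\{0,1\}^U$. A jointly distributed variable $V$ is an *$(\alpha,\theta)$-view* if:

- the law of the array $(X_e,\Pr[X_e=1\mid V])_{e\in U}$ is invariant under permutations of $[N]$;
- $I(X_e;V)\le\alpha$ for each $e$;
- $I(X_U;V)-\sum_{e\in U}I(X_e;V)\le\theta$.

A view defines a channel $B$. On input $y$, plant $y$ in $X_U$ and draw $V$ from its original conditional law given $X_U$. Output $V$, $\phi$, and all bits of $X_U$ outside $\phi(E(\Gamma))$.

**Lemma 17.** *There are $N\le(s/\delta)^{O(1)}$ and $\theta\ge(\delta/s)^{O(1)}$ such that, for every $(\alpha,\theta)$-view, $B$ is $\delta$-dominated by a random graph of expected density at most $3\alpha$.*

*Proof.* We first work without planting. Let $U_1$ be the set of pairs in $[N_1]$. Split $[0,1]$ into $z$ equal intervals, and let $O_e$ be the interval containing $\Pr[X_e=1\mid V]$. The integers $z$ and $u$ will be chosen below, and $N\ge4uN_1$.

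*Pinning.* Let $\Theta_R$ consist of the values $O_e$ on all pairs touching the last $R$ indices of $[N]$. Let $F(R)=\mathbb H(O_e\mid\Theta_R)$, for any pair $e$ avoiding those indices. This function is nonincreasing and lies in $[0,\log z]$. So some $R<uN_1$ has
$$F(R)-F(R+N_1)\le(\log z)/u.$$
Write $\Theta=\Theta_R$, $O=O_{U_1}$ and $V^+=(V,X_{U\setminus U_1})$.

Fix $e\in U_1$. Every other pair of $U_1$ touches one of the $N_1-2$ indices of $[N_1]$ outside $e$. By symmetry, $\mathbb H(O_e\mid\Theta,O_{U_1\setminus e})\ge F(R+N_1)$. The chain rule gives
$$\sum_{e\in U_1}\mathbb H(O_e\mid\Theta)-\mathbb H(O\mid\Theta)\le N_1^2(\log z)/u.\tag{2}$$

The bits on the $\binom{N-R}2$ pairs avoiding the last $R$ indices are independent, and $\mathbb H(\Theta)\le RN\log z$. By symmetry,
$$\sum_{e\in U_1}I(X_e;\Theta)=O\big(uN_1^3(\log z)/N\big).\tag{3}$$

The probabilities $\Pr[X_e=1\mid O_e]$ and $\Pr[X_e=1\mid V]$ differ by at most $1/z$. Hence $\mathbb H(X_e\mid O_e,\Theta)\le\mathbb H(X_e\mid V)+h_2(1/z)$. The third property of a view, with subadditivity on $U\setminus U_1$, gives $\mathbb H(X_{U_1}\mid V^+)\ge\sum_{e\in U_1}\mathbb H(X_e\mid V)-\theta$. Therefore
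$$\sum_{e\in U_1}\mathbb H(X_e\mid O_e,\Theta)-\mathbb H(X_{U_1}\mid V^+)\le N_1^2h_2(1/z)+\theta.\tag{4}$$

*An ideal channel.* On input $X_{U_1}$, proceed as follows.

1. Draw $\Theta$ from its marginal law, independently of the input.
2. Draw the $O_e$, for $e\in U_1$, independently from their conditional laws given $(X_e,\Theta)$.
3. Draw $V^+$ from its conditional law given $(\Theta,O)$.

Conditional laws on null events are arbitrary. Under the true law, $\Theta$ and $O$ are functions of $V^+$. So for uniform input, the relative entropy of the true joint law from the ideal one is
$$\sum_{e\in U_1}\big(1+\mathbb H(O_e\mid X_e,\Theta)\big)-\mathbb H(O\mid\Theta)-\mathbb H(X_{U_1}\mid V^+).$$
This equals the sum of the left sides of (2), (3) and (4).

Choose $z$, then $u$, then $N$ and $1/\theta$, each polynomial in $s/\delta$, to make this sum at most $\delta^2/4$. By Pinsker's inequality, the true and ideal channels differ by at most $\delta/2$ in total variation on average over uniform inputs. By Lemma 16, they differ by at most $\delta$ on average over planted inputs. Let $B'$ be $B$ with the ideal channel in place of the true one. Then $B'(y)$ is within $\delta$ of $B(y)$ for every $y$.

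*The sampler.* Let $\omega_e(\Theta)$ be the quantity of Lemma 15 for the channel $X_e\to O_e$ given $\Theta$. Let $W$ contain each $e\in U_1$ independently with probability $\omega_e(\Theta)$. By Lemma 15(ii),
$$\mathbb E\,\omega_e\le3\big(1-\mathbb H(X_e\mid O_e,\Theta)\big)\le3\alpha.$$

The output $B'(y)$ can be generated from $\Theta$, $\phi$ and the observations $O_{\phi(e)}$, for $e\in E(\Gamma)$, without further access to $y$. Replace these observations one at a time. The new observation reveals $\mathbf 1[e\in y]$ with probability $\omega_{\phi(e)}(\Theta)$ and otherwise reveals nothing.

Apply Lemma 15(i) conditionally on $\Theta$, $\phi$, $Z$ and all other observations. It shows that no replacement decreases the information about $b$. After all replacements, that information is $I(b;y\cap\Sigma,Z\mid\Sigma)$. ∎

### D.3 Constructing Views

Let $X$ be a uniformly random graph on $[n]$. Let $M$ be a $c$-bit function of $X$ and of independent public coins. All entropies are conditioned on the coins, and all views include them. Let $Q$ be a uniformly random tuple of $N$ distinct vertices. We identify $Q$ with $[N]$, and its pairs with $U$.

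For a large integer $m$, put
$$u=\lfloor m^{1/(4g+4)}\rfloor,\qquad D=u^2,\qquad n=\lfloor m/(4D)\rfloor.$$
Start from $J_0=\emptyset$. Obtain $J_{j+1}$ by drawing a uniformly random pair and adding it to $J_j$, unless its endpoints are within distance $g$ in $J_j$. This process is independent of $X$ and $Q$, and we stop it at $j=2nD\le m/2$. It creates no cycle of length at most $g$.

By counting paths, a uniformly random pair is within distance $g$ in $J_{2nD}$ with probability at most
$$\zeta=\sum_{\ell=1}^gn^{\ell-1}\Big(2nD\Big/\tbinom n2\Big)^\ell=O(D^g/n)=O(1/u).$$

**Lemma 18.** *For some $j\le2nD$, with $J=J_j$, the tuple $V=(M,\ Q,\ J,\ X\text{ outside }J\cup U)$ is an $(O(c/m+1/u),\,O(N^3/u))$-view.*

*Proof.* Permutation invariance holds because the order of $Q$ is random.

For a set $A$ of pairs, let $f(A)=\mathbb H(M\mid X\text{ outside }A)$. For $e\notin A$,
$$f(A\cup e)-f(A)=1-\mathbb H(X_e\mid M,\ X\text{ outside }A\cup e).$$
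So $f$ is monotone and submodular, with increments at most $1$ and values in $[0,c]$.

Let $a_j=\mathbb E[f(J_j\cup e)-f(J_j)]$ for a uniformly random pair $e$. This sequence is nonincreasing, and
$$\mathbb E[f(J_{j+1})-f(J_j)]\ge a_j-\zeta.\tag{5}$$
It follows that $a_j\le c/(nD)+\zeta$ for $j\ge nD$. Put $r=nu$ and divide $[nD,2nD]$ into $u$ intervals of length $r$. One of them, $[j,j+r]$, has $a_j-a_{j+r}\le1/u$. Fix this $j$.

By submodularity,
$$I(X_U;V)=\mathbb E[f(J\cup U)-f(J\setminus U)]\le|U|\,a_j+\mathbb E|J\cap U|\le|U|(a_j+\zeta).\tag{6}$$
The bits of $X_U$ are independent, so by symmetry $I(X_e;V)\le a_j+\zeta=O(c/m+1/u)$.

It remains to bound $I(X_e;V)$ from below. Fix $e\in U$. Let $A$ be the set of all pairs of $[n]$ that touch a vertex of $Q$ outside $e$. Then $|A|\le Nn$ and $U\setminus e\subseteq A$. By submodularity,
$$I(X_e;V)=\mathbb E[f(J\cup U)-f((J\cup U)\setminus e)]\ge\mathbb E[f(J\cup A\cup e)-f(J\cup A)].$$
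Given $J$ and $A$, the pair $e$ is uniform outside $A$, and pairs in $A$ have increment zero. So the last expectation is at least the expected increment of a uniformly random pair.

The set $J_{j+r}$ is contained in the union of $J$ and $r$ such pairs. Using submodularity and then (5),
$$\begin{aligned}r\,I(X_e;V)&\ge\mathbb E[f(J_{j+r}\cup A)-f(J\cup A)]\\&\ge\mathbb E[f(J_{j+r})-f(J)]-Nn\\&\ge r(a_{j+r}-\zeta)-Nn.\end{aligned}$$
Thus $I(X_e;V)\ge a_j-O(N/u)$. Comparing with (6) gives the third property of a view. ∎

*Proof of Theorem 8.* Take $N$ and $\theta$ from Lemma 17. Let $M$ be the state of $\mathcal A$ after the edges of $X$ are inserted in lexicographic order. For large enough $C$, Lemma 18 gives an $(O(c/m+\delta),\theta)$-view $V$, and $s^2\zeta\le\delta$.

To form $\sigma(y)$, plant $y$ in $X$ on the vertices of $Q$ and insert all edges of $X$. Then delete every edge outside $\phi(E(\Gamma))\cup(J\setminus U)$. The law of this stream does not depend on the algorithm's coins. The noise lies in $J$, so the first claim follows by a union bound over pairs of planted vertices.

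The value $B(y)$ determines the state $M$, the coins and the list of deletions. It therefore determines the output of $\mathcal A$, and Lemma 17 gives the second claim. ∎

For insertion-only streams a simpler view suffices. Here $n\ge10N$ is arbitrary.

**Lemma 19.** *There is an $(O(c/n^2),\,O(N^3/n))$-view consisting of $M$, $Q$, a random set $Q'$ of further vertices, and the bits of $X$ on pairs touching $Q'$.*

*Proof.* Let $\iota(R)=I(X_e;V)$ when $|Q'|=R$. This function is nondecreasing and at most $1$. Choose $R\le n/2$ with $\iota(R+N)-\iota(R)=O(N/n)$.

The bits on pairs avoiding $Q'$ are independent, so $\iota(R)\le c/\binom{n-R}2$. Treating the vertices of $Q$ outside $e$ as members of $Q'$ shows that $I(X_e;V,X_{U\setminus e})\le\iota(R+N)$. The chain rule now gives $I(X_U;V)\le|U|\,\iota(R+N)$. ∎

## Appendix E. Lower Bounds

In this appendix $H$ is a core with $k\ge3$. Its minimum degree is at least $2$, since a leaf could be mapped to another neighbor of its neighbor.

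### E.1 The Hard Refinement

**Lemma 20.** *There are a distribution $P$, some $\mu\in\mathcal M$, a number $w=\Omega(\epsilon^2\rho_\epsilon(G))$, and a set $\mathcal R$ of $\Omega(\epsilon^kT)$ copies with $w_\mu\ge w$, together with a graph $\Gamma$ and copies $\tilde t$ in it, such that:*

1. *The hypothesis of Lemma 14 holds. The graph $\Gamma$ is $k$-degenerate and has at most $kT$ vertices.*
2. *Every copy in $\Gamma$ is some $\tilde t$ composed with an automorphism of $H$, and $\Gamma$ refines $G$.*
3. *The sum modulo $2$ of the edge sets of an odd number of the $\tilde t$ contains the edge set of some $\tilde t$.*

*Proof.* *Coloring.* Call a copy *expensive* if its price is at least $\rho_\epsilon(G)$. By averaging, there is a coloring $\chi:V(G)\to[k]$ under which at least $k^{-k}\epsilon T$ expensive copies satisfy $\chi\circ t=\mathrm{id}$. Let $\mathcal C$ be the set of all copies satisfying this equation, and let $P$ be uniform on $\mathcal C$.

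Let $\nu$ be the fraction of $\mathcal C$ that is expensive. Then $\nu=\Omega(\epsilon)$ and $\nu|\mathcal C|=\Omega(\epsilon T)$. Lemma 13 with $L=2k!\,2^k/\nu$ gives some $\mu\in\mathcal M$ with
$$P[w_\mu\ge w]=\Omega(\nu),\qquad w=\rho_\epsilon(G)/L^2.$$

*A tree on the pattern.* We partition $[k]$ into the nodes of a rooted tree. Given a connected vertex set, initially $[k]$, form a node $B$ from its vertices of largest degree $d_v$. Call that degree $d_B$, and recurse on the components of what remains.

Let $D(B)$ be the union of $B$ and its descendants; this set is connected. Let $A(B)$ be the union of $B$ and its ancestors. Every edge of $H$ lies within a node or joins a node to an ancestor.

The set $\mathcal C$ is defined by the colors and one constraint per edge of $H$. So, given $t|_S$, the restrictions of $t$ to the components of $H-S$ are independent under $P$. The law of each depends only on the values at that component's neighbors. Applying this with $S=S_{i-1}$ in (1) gives
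$$w_\mu(t)=\prod_Bw_B(t),\qquad w_B(t)=\left(\frac{P_{A(B)}(t)}{P_{A(B)\setminus B}(t)}\right)^{d_B}.$$

*A closed family.* Call a set of assignments to $D(B)$ *closed* if it contains every assignment with the following property: for each node $B'$ in the subtree of $B$, it agrees with some member on $A(B')\cap D(B)$.

Let $Z_B$ be the product of $w_{B'}$ over this subtree, and let $\ell$ be the number of its leaves. Fix values on $A(B)\setminus B$, and suppose $Z_B\ge u$ has conditional probability $\beta>0$. We claim that some closed set of assignments with $Z_B\ge u$ has conditional probability at least $(\beta/\ell)^\ell$.

For a leaf this is immediate. Otherwise let $B$ have children $B_i$, with $\ell_i$ leaves each. Condition also on values $z$ on $B$, and let $\beta_z$ be the resulting probability of $Z_B\ge u$. Suppose $\beta_z>0$. Let $u_i$ be the largest value with $\Pr[Z_{B_i}\ge u_i]\ge\beta_z\ell_i/\ell$.

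The probability that some $Z_{B_i}$ exceeds $u_i$ is less than $\beta_z$. So some outcome has $Z_B\ge u$ and $Z_{B_i}\le u_i$ for all $i$, and hence $w_B\prod_iu_i\ge u$. Induction gives, for each child, a closed set with $Z_{B_i}\ge u_i$ and probability at least $(\beta_z/\ell)^{\ell_i}$. Take the product of these sets, and then the union over $z$. The result is closed. By independence of the children and convexity, its probability is at least $\mathbb E_z(\beta_z/\ell)^\ell\ge(\beta/\ell)^\ell$. This proves the claim.

At the root we obtain a closed set $\mathcal R\subseteq\mathcal C$ with $w_\mu\ge w$ and $|\mathcal R|=\Omega(\nu^k|\mathcal C|)=\Omega(\epsilon^kT)$.

*Splitting vertices.* For $t\in\mathcal R$ and $v\in B$, put
$$\tilde t(v)=(v,\ t|_{A(B)}),$$
a vertex of *type* $v$. Let $\Gamma$ be the union of the copies $\tilde t$.

If $v\in B\cap S_i$ then $A(B)\subseteq S_i$, so the hypothesis of Lemma 14 holds. A vertex has at most one neighbor of each type in its own node or an ancestor. Ordering the vertices by depth shows that $\Gamma$ is $k$-degenerate. This proves (1).

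Composing a copy in $\Gamma$ with the type map gives a homomorphism $H\to H$, which is an automorphism. After undoing it, the copy has a vertex of type $v$ in position $v$. For $u\in B$, coordinate $u$ is recorded exactly by the vertices with types in $D(B)$. Adjacent vertices agree on it and $D(B)$ is connected, so they all agree. The copy thus defines a single map $t$, and $t\in\mathcal R$ because $\mathcal R$ is closed.

Define $\psi(v,x)=x(v)$. It sends $\tilde t\circ\alpha$ to $t\circ\alpha$ for every automorphism $\alpha$. From $t\circ\alpha$ we recover $\alpha$ using $\chi$, and then $t$. This proves (2).

For (3), take an odd subfamily of $\mathcal R$. Working down from the root, choose $t$ on each node $B$ so that an odd number of members agree with $t$ on $A(B)$. This is possible because every partition of an odd set has an odd part. Since $\mathcal R$ is closed, $t\in\mathcal R$. An edge of $\tilde t$ whose lower node is $B$ belongs to exactly those members that agree with $t$ on $A(B)$. It therefore survives in the sum. ∎

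### E.2 The Two Distributions

For $b\in\{0,1\}$, let $\mathcal Y_b$ be uniform on the sets $y\subseteq E(\Gamma)$ such that the number of edges of each $\tilde t$ missing from $y$ has parity $b$. Put $\gamma=2^{-|E(H)|-1}$.

**Lemma 21.** *Both distributions exist, and they have the same marginal on every edge set that contains no $\tilde t$. Under $\mathcal Y_1$ there are no copies. Under $\mathcal Y_0$ there are at least $\gamma|\mathcal R|$ copies with probability at least $\gamma$.*

*Proof.* Let $\Sigma$ contain no $\tilde t$. By Lemma 20(3), no odd sum of the $\tilde t$ is supported in $\Sigma$. By linear duality over $\mathbb F_2$, some edge set disjoint from $\Sigma$ meets every $\tilde t$ an odd number of times. Taking the symmetric difference with this set maps $\mathcal Y_0$ to $\mathcal Y_1$ and changes nothing on $\Sigma$.

Under $\mathcal Y_1$ every $\tilde t$ loses an edge, so no copy remains. Under $\mathcal Y_0$ the missing edges are uniform in a linear space, so each $\tilde t$ is intact with probability at least $2\gamma$. The intact fraction lies in $[0,1]$, so it is at least $\gamma$ with probability at least $\gamma$. ∎

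### E.3 Dynamic Streams

*Proof of Theorem 4(a).* Choose $C$ so that $\epsilon^kT/C<\gamma|\mathcal R|/2$. Take an algorithm that solves $(G,m)$ with error $\epsilon^k/C$ in $c$ bits. Reduce its failure probability to $\gamma/10$ by taking the median of $O(1)$ runs.

Apply Theorem 8 to $\Gamma$, with $g=k$ and $\delta=c_0w$ for a small constant $c_0\le\gamma/20$. Since $w=\Omega(\epsilon^2/T)$, its condition on $m$ holds when $C$ is large.

Suppose the noise has the properties stated there. Then no copy uses a noise edge. Otherwise, since $H$ has minimum degree at least $2$, we could extend that edge in both directions inside the copy. This would give a noise cycle, or a noise path between two planted vertices, of length at most $k$. So the final graph has exactly the copies of $y$, and it refines $G$. It has at most $k^2T+m/2\le m$ edges.

Let $b$ be a uniform bit and let $y\sim\mathcal Y_b$. Consider the event that the output is at least $\gamma|\mathcal R|/2$. It has probability at least $0.9\gamma-\delta$ if $b=0$, and at most $0.1\gamma+\delta$ if $b=1$. For the channel $B'$ of Definition 7, the two probabilities still differ by at least $\gamma/2$. By Pinsker's inequality, domination, Lemma 21 and Lemma 14, in that order,
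$$\Omega(1)\le I(b;B'(y))\le I(b;y\cap\Sigma\mid\Sigma)\le\Pr[\Sigma\text{ contains some }\tilde t]=O\Big(\frac{c/m+\delta}{w}\Big).\tag{7}$$
For small enough $c_0$, this gives $c=\Omega(mw)=\Omega(\epsilon^2m\rho_\epsilon(G))$. ∎

### E.4 Cliques without Deletions

For $H=K_k$, a sorted degree vector satisfies $d_1\ge\dots\ge d_k\ge0$, $\sum_vd_v=2$ and $d_1\le1$. Without the last constraint this is a simplex with vertices $\frac2\ell\mathbf 1_{[\ell]}$. That constraint cuts off only the vertex with $\ell=1$. So the vertices are
$$\big(\tfrac2\ell,\dots,\tfrac2\ell,0,\dots,0\big)\quad\text{and}\quad\big(1,\tfrac1{\ell-1},\dots,\tfrac1{\ell-1},0,\dots,0\big),\tag{8}$$
each with $\ell$ nonzero entries, for $2\le\ell\le k$.

In $\mathcal M$ we realize the first kind by the uniform distribution on a matching if $\ell$ is even, and on a cycle if $\ell$ is odd. We realize the second kind on a star.

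*Proof of Theorem 4(b).* Let $F=\operatorname{supp}\mu$ and $n=\lfloor\sqrt m/k\rfloor$. Let $\Gamma_F$ be the spanning subgraph of $\Gamma$ formed by the edges with types in $F$. Split $y$ into its part $y_F$ in $\Gamma_F$ and the remainder $Z$. Plant $y_F$ in a random graph $X$ on $[n]$ as in Appendix D, and write $\phi$ for the resulting embedding in $[n]$. The stream has two parts.

First suppose $F$ is not a spanning star. Use the vertex set $[k]\times[n]$. The first part inserts $(u,x)(v,x')$ whenever $uv\in F$ and $xx'\in X$. Place each vertex $a$ of $\Gamma$ of type $v$ at $(v,\phi(a))$. The second part inserts $Z$.

In this case $H-F$ is connected on every set $D(B)$. If $\ell<k$, a vertex with $d_v=0$ belongs to all these sets and is adjacent to all other vertices. If $\ell=k$, there is just one node, and $H-F$ is the complement of a perfect matching or of a cycle of length at least $5$. This is connected because $k\ge4$.

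Every $k$-clique in the stream has one vertex of each type, and its edges with types outside $F$ come from $Z$. The agreement argument in Lemma 20 therefore applies using these edges alone. It shows that the clique is the image of some $\tilde t$, whose remaining edges are present exactly when they belong to $y_F$.

Now suppose $F$ is a spanning star with center $z$. The first part inserts $(z,x)(v,x,x')$ for all $v\ne z$ and all ordered pairs $(x,x')$ with $xx'\in X$. Place $\tilde t(z)$ at $(z,\phi(\tilde t(z)))$, and place $\tilde t(v)$ at $(v,\phi(\tilde t(z)),\phi(\tilde t(v)))$. Then insert $Z$. Each component of $Z$ lies within a single $\tilde t$, and each of its vertices has only one possible neighbor of type $z$.

In both cases the graph has at most $m$ edges, and its copies are exactly those of $y$. Let $M$ be the state of the amplified algorithm after the first part. By Lemmas 19 and 17, the resulting channel $B$ is $\delta$-dominated by a graph of expected density $O(c/m)$. The algorithm's output is a function of $(B(y_F),Z)$.

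We now repeat (7) with $Z$ as side information. By Lemma 21, the pair $(y\cap\Sigma,Z)$ is independent of $b$ unless $\Sigma$ contains all the $F$-edges of some $\tilde t$. This is precisely the event bounded in Lemma 14. ∎

### E.5 Samplers and Linear Sketches

*Proof of Theorem 4(c).* Amplify the algorithm as before, and embed $y$ in $[m^3]$ by a uniformly random injection.

For a sampler using $c$ expected samples, let $W$ be its chosen set of pairs. A uniformly random matching with $m$ edges is a valid input, so $W$ has expected density $O(c/m)$. The output depends on $y$ only through $y\cap\Sigma$, and (7) applies with $\delta=0$.

For a sketch with $c$ rows over $\mathbb F_2$, draw a set $J$ of $\lfloor m/2\rfloor$ independent uniform pairs. Add a uniformly random subset of $J$ to the input modulo $2$. Except with probability $O(1/m)$, these pairs are disjoint from each other and from the planted vertices. The input is then valid and has the copies of $y$.

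Let $W$ consist of the pairs whose columns lie outside the span of the columns of $J$. The probabilities that successive random columns raise the rank are nonincreasing, and they sum to $O(c)$. So $W$ has expected density $O(c/m)$.

Given the matrix, $J$ and the embedding, the sketch is uniform on a coset of that span. The coset depends only on $y\cap\Sigma$. For large $C$ the $O(1/m)$ failure probability is below $\gamma/20$, so (7) again applies with no $\delta$ term. ∎

## Appendix F. Worst-Case Bounds

*Proof of Corollary 5.* Apply Lemma 13 with $P$ uniform on all copies and $L=k!\,2^k/\epsilon$. Since $P_S(t)\le\Delta_S/T$, the second expression in (1) gives the first claim.

For cliques, any input in the class refines a graph in the class with exactly $T$ cliques, obtained by adding disjoint cliques (we need no bound on its number of edges). Substituting the vectors (8) into (1) gives the stated maximum as a bound on its price quantile. Theorem 2 gives the upper bound.

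For the lower bound, fix $\ell$. Put $b=\lfloor f_\ell T\rfloor$ and $a=\lfloor f_1T/b\rfloor$. A *sunflower* consists of $b$ cliques that share a kernel of $\ell$ vertices and are otherwise disjoint. Consider two graphs:

- $\lfloor T/b\rfloor$ disjoint sunflowers;
- $\lfloor T/(ab)\rfloor$ disjoint groups of $a$ sunflowers, where the sunflowers in a group share a single kernel vertex.

Both have $\Theta(T)$ cliques. Their refinements with at most $m$ edges belong to the class.

Take any copy, let $S$ be the positions of its kernel, and let $q$ attain its price $\rho$. In the first graph,
$$\rho^{\ell/2}\ge\prod_{v\in S}q_v=\Omega(f_\ell).$$
In the second, let $z$ be the position of the shared vertex. Then
$$\rho^{\ell-1}\ge q_z^{\ell-2}\prod_{v\in S}q_v=\Omega(f_1^{\ell-2}f_\ell).$$
Theorem 4(b), applied to these graphs with $\epsilon=1/2$, gives the lower bound. ∎
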